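\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\h}{\mathbf h}
\newcommand{\bH}{\mathbf H}
\newcommand{\F}{\mathbf F}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Sparse equidistribution in large rank]{Sparse equidistribution on complete intersections for horospherical flows of large rank}
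\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple Lie group, let $\Gamma$ be any co-compact lattice, and let $U=\{u(x):x\in\RR^n\}$ be an abelian horospherical subgroup. Let $\F$ be a non-singular system of $R$ forms of degree $d$ with no local obstructions. We prove that the sparse set $\{u(x)y_0:x\in\ZZ^n,\ \F(x)=0\}$ equidistributes in $G/\Gamma$ for every $y_0$, with a power saving, once the rank of $U$ is at least $2^{d+10}d^2R^2$. For non-uniform lattices, such as $\SL(N,\ZZ)$, the same holds under a Diophantine condition on $y_0$. The main tool is a maximal inequality for twisted horospherical averages, whose exponent is proportional to the rank and does not involve the spectral gap.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a Lie group, $\Gamma$ a lattice and $X=G/\Gamma$. Shah \cite{Sh94} and Margulis \cite{Ma} asked whether unipotent orbits in $X$ remain equidistributed, for \emph{every} initial point, when they are sampled along a sparse arithmetic set of times. For horocycle flows on compact surfaces this is known for the times $k^{1+\gamma}$ with $\gamma$ small \cite{Ve,TV,FFT}, and is open for the squares. See \cite{An} for recent results on density.

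For flows with several parameters, the natural sparse sets are the integer points of a variety. The ergodic theorems of Jones \cite{Jo} and Magyar \cite{Mag}, for spheres and for integer points on hypersurfaces, concern almost every initial point. Results for every point are known when $X=(\SL(2,\RR)/\Gamma_0)^n$. Prompted by a question of Lindenstrauss, Ubis \cite{Ub} treated curved real submanifolds of small codimension. Vishe \cite{Vi} treated the integer zeros of a non-singular quadratic form, for $\Gamma_0$ co-compact and $n\geq481$.

Vishe suggests that there should be an extension to forms of higher degree and to other horospherical flows, for instance on $\SL(N,\RR)/\SL(N,\ZZ)$, given bounds for twisted averages. The difficulty is the strength that these bounds must have. The zeros of $R$ forms of degree $d$ have density about $P^{-Rd}$ in a box of side $P$, so one must save more than $P^{Rd}$. In \cite{Vi} the test function factorises, and $n$ one-dimensional savings are multiplied together. This is impossible for an irreducible lattice or a simple group. There the available bounds \cite{Ka,Mc} save only a small power of $P$, which depends on the spectral gap. In this paper we obtain savings of the required size and prove the extension.

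Here is our setting. Let $G$ be a connected linear semisimple Lie group whose Lie algebra has a grading
\[
\mathfrak g=\fv\oplus\fm\oplus\fu
\]
in degrees $-1,0,1$, which is non-trivial on each of the $s$ simple ideals. Then $U=\exp\fu$ is an abelian horospherical subgroup. Write $u(x)=\exp x$ for $x\in\fu$ and $\bar u(v)=\exp v$ for $v\in\fv$. Let $M$ be the connected subgroup with Lie algebra $\fm$, and let $a_P\in M$ be the one-parameter group with $a_Pu(x)a_P^{-1}=u(Px)$. Let $\fu_j$ and $\fv_j$ be the parts of $\fu$ and $\fv$ in the $j$-th ideal, and put $n_j=\dim\fu_j$. We fix any basis of each $\fu_j$, and so identify $\fu$ with $\RR^n$.

Let $r_j$ be the largest number of pairwise commuting $\mathfrak{sl}_2$-triples $(\se,[\se,\sff],\sff)$ with $\se\in\fu_j$ and $\sff\in\fv_j$. We define the \emph{rank} of $U$ to be
\[
\varrho=n\min_j\frac{r_j}{n_j}\leq n.
\]
It equals $\sum r_j$ when $G$ is simple or has identical factors. For example:
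\begin{itemize}
\item $\varrho=n$ for $G=\SL(2,\RR)^n$;
\item $\varrho=\min(k,k')$ for $G=\SL(k+k',\RR)$, with $\fu$ the $k\times k'$ matrices;
\item $\varrho=r$ for $G=\mathrm{Sp}(2r,\RR)$, with $\fu$ the symmetric matrices.
\end{itemize}

Let $\F=(F_1,\dots,F_R)$ be integral forms of degree $d\geq2$ in $n$ variables. We assume that $\F$ is \emph{non-singular}, meaning that its Jacobian has rank $R$ at each non-zero complex zero. We also assume throughout that
\begin{equation}\label{eq:rank}
\varrho\geq2^{d+10}d^2R^2.
\end{equation}
We say that $\F$ has no local obstructions if it has a non-trivial zero over $\RR$ and over every $\mathbb Q_p$. In that case Birch's theorem \cite{Bi} gives
\begin{equation}\label{eq:birch}
N_\F(P):=\#\{x\in\ZZ^n:|x|<P,\ \F(x)=0\}\sim C_\F P^{n-Rd},\qquad C_\F>0.
\end{equation}
Here and below $|\cdot|$ is the supremum norm. Let $\mu$ be the invariant probability measure on $X$, and let $\iota(y)\in(0,1]$ be the injectivity radius at $y\in X$, truncated at $1$.

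\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:rank} holds and that $\F$ has no local obstructions. If $\Gamma$ is any co-compact lattice in $G$, then for every $y_0\in X$ and every $f\in C_c(X)$,
\[
\lim_{P\to\infty}\frac1{N_\F(P)}\sum_{\substack{x\in\ZZ^n,\ |x|<P\\ \F(x)=0}}f(u(x)y_0)=\int_Xf\,d\mu.
\]
For an arbitrary lattice there is $\delta_0>0$ such that the same holds for every $y_0$ which satisfies $\iota(a_P^{-1}y_0)\geq P^{-\delta_0}$ for all large $P$.
\end{theorem}

To our knowledge this is the first result of its kind for irreducible lattices, for simple groups, or for degree greater than two. No arithmeticity is used, and \eqref{eq:rank} does not involve $\Gamma$. Up to a constant and a factor $d$, it is Birch's condition with the number of variables replaced by the rank.

Theorem \ref{thm:main} comes from the following effective statement. The norm $\|f\|_{C^\ell}$ is the supremum of the derivatives of order at most $\ell$, taken along a fixed basis of $\mathfrak g$ for functions on $X$. Implied constants may depend on $G$, $\Gamma$, the chosen bases and $\F$.

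\begin{theorem}\label{thm:eff}
Let $\Gamma$ be any lattice in $G$, and assume \eqref{eq:rank}. There are $\gamma>0$ and $\ell\geq1$ with the following property. Let $w$ be a smooth function supported in $[-1,1]^n$, and let $f\in C^\infty(X)$. Then for all $y_0\in X$, $m\in\ZZ^R$ and $P\geq1$,
\[
\sum_{\substack{x\in\ZZ^n\\ \F(x)=m}}w(x/P)\Big(f(u(x)y_0)-\int_Xf\,d\mu\Big)
\ll\frac{\|w\|_{C^\ell}\|f\|_{C^\ell}}{\iota(a_P^{-1}y_0)^{\dim G}}\,P^{n-Rd-\gamma}.
\]
\end{theorem}

The uniformity in $m$ and $y_0$ has two further consequences. The first is the discrete spherical ergodic theorem for every orbit. The second, with $\Theta$ a polynomial map, answers Shah's question for a family of polynomial trajectories of arbitrarily large degree.

\begin{corollary}\label{cor}
Let $\Gamma$ be co-compact and let $y_0\in X$.
\begin{enumerate}
\item If $\varrho\geq2^{14}$, the sets $\{u(x)y_0:x\in\ZZ^n,\ x_1^2+\dots+x_n^2=m\}$ equidistribute in $X$ as $m\to\infty$.
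\item If \eqref{eq:rank} holds and $\Theta:\ZZ^R\to G$ is any map, the points $u(x)\Theta(\F(x))y_0$, with $x\in\ZZ^n$ and $|x|<P$, equidistribute in $X$ as $P\to\infty$.
\end{enumerate}
\end{corollary}

The rank cannot be replaced by the dimension of $U$: in rank one, Corollary \ref{cor}(1) fails for arbitrarily large $n$ (Remark \ref{rk}). We have not optimised \eqref{eq:rank}, and in the special case treated in \cite{Vi} it asks for more than $481$ factors. Our method does not reach the one-parameter conjecture, nor all dense orbits in non-compact quotients.

We now describe the proof. When $G$ is simple and $X$ is compact, the simplest case of our key estimate, Proposition \ref{prop:twist}, reads
\begin{equation}\label{eq:model}
\int w(x)f(u(Px)y_0)e(P\xi\cdot x)\,dx\ll_{w,f}(P|\xi|)^{-\varrho/16}\log2P,
\end{equation}
where $e(t)=\exp(2\pi it)$. For $\SL(2,\RR)$, twisted bounds independent of the spectral gap are due to Tanis and Vishe \cite{TV} and to Flaminio, Forni and Tanis \cite{FFT}, with better exponents than $1/16$. The point of \eqref{eq:model} is that the exponent grows with the rank.

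Our argument is geometric. Moving the base point by $\bar u(v)$ reparametrises a piece of the $U$-orbit by a fractional linear map. This turns the character into a quadratic phase. As $v$ varies in $\varrho$ commuting directions these phases are almost orthogonal, so only few of them can correlate with one given function. This gives a maximal inequality in $L^2(X)$, which we transfer to an individual orbit by thickening. The reparametrisation is the shearing familiar from Ratner's work, the thickening goes back to Margulis, and the relevance of close returns to twisted averages is a theme of \cite{FFT}.

We then apply the circle method. As in \cite{Ve,Vi}, we difference with short shifts. As in \cite{Vi}, we also localise to boxes on which the phase is linear, and we count degenerate shifts as Birch does. In our version the cost of differencing depends on $\dim U$ rather than on $\dim G$. This is why only the rank appears in \eqref{eq:rank}.

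\section{Auxiliary results}

From now on $\ell$ is a sufficiently large integer depending only on $G$ and $d$. Given $y_0$ and $P\geq1$, put
\[
\nu=\iota(a_P^{-1}y_0)^{-\dim G},\qquad \cL=\nu\,(\log 3P)^s.
\]
Let $\Omega\subset G$ be a fixed compact set. Two elements of $\Omega$ which send $a_P^{-1}y_0$ to the same point are at distance $\gg\iota(a_P^{-1}y_0)$. Hence
\begin{equation}\label{eq:mult}
g\longmapsto ga_P^{-1}y_0\quad\text{is $O_\Omega(\nu)$-to-one on $\Omega$.}
\end{equation}

\subsection{Bounds for twisted horospherical averages}
For $\zeta\in\RR^n$ let $\zeta^{(j)}$ be the block of coordinates belonging to $\fu_j$. For $J\subset\{1,\dots,s\}$ put $r(J)=\sum_{j\in J}r_j$ and
\[
\Xi_J=\{\zeta\in\RR^n:|\zeta|\leq4,\ |\zeta^{(j)}|\geq1/2\text{ for all }j\in J\}.
\]

\begin{lemma}\label{lem:frame}
The set $\Xi_J$ is a finite union of sets with the following property. For each of them there are $r(J)$ commuting $\mathfrak{sl}_2$-triples $(\se_i,[\se_i,\sff_i],\sff_i)$, with $\se_i\in\fu$ and $\sff_i\in\fv$, such that $|\zeta\cdot\se_i|\gg1$ for all $i$ and all $\zeta$ in the set.
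\end{lemma}

\begin{proof}
If $W\subset\fu_j$ is $\fm$-invariant, then $W+[W,\fv]+[[W,\fv],\fv]$ is an ideal. Hence $M$ acts irreducibly on $\fu_j$. Fix $\zeta\in\Xi_J$, and take $r_j$ commuting triples in the $j$-th ideal for each $j\in J$. By irreducibility, none of the analytic functions $g\mapsto\zeta\cdot\Ad(g)\se_i$ vanishes identically on $M$. Since $M$ is connected, there is a $g$ at which all of them are non-zero. The triples conjugated by $g$ serve for a neighbourhood of $\zeta$, and $\Xi_J$ is compact.
\end{proof}

For $Z\in\mathfrak g$ let $Z\psi(y)=\frac d{dt}\psi(\exp(tZ)y)|_{t=0}$. For $\lambda\geq1$ let $\|\psi\|_{\ell,\lambda}$ be the supremum of $|Z_1\cdots Z_k\psi|$ over $k\leq\ell$, where each $Z_i$ lies in the ball of radius $1$ in $\fu$, of radius $\lambda^{-1/2}$ in $\fm$, or of radius $\lambda^{-1}$ in $\fv$. Since $\Ad(u(h))Z=Z+[h,Z]+\frac12[h,[h,Z]]$, we have
\begin{equation}\label{eq:norm}
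\|f\circ u(h)\|_{\ell,\lambda}\ll\|f\|_{C^\ell}\qquad\text{for }|h|\ll\lambda^{1/2}.
\end{equation}

Let $\bH=(H_1,\dots,H_s)$ act on both $\fu_j$ and $\fv_j$ as multiplication by $H_j$. Define
\[
\cM\psi(y)=\sup_{\zeta,v,b}\Big|\int b(x)\,\psi\big(u(\bH x)\bar u(v)y\big)\,e(\lambda\zeta\cdot x)\,dx\Big|.
\]
The supremum is over $\zeta\in\Xi_J$, over $v\in\fv$ with $|\bH v|\leq1/\lambda$, and over smooth $b$ supported in $[-1,1]^n$ with $\|b\|_{C^{n+1}}\leq1$.

\begin{lemma}\label{lem:max}
If $H_j\geq\lambda^{1/2}$ for all $j$, then $\|\cM\psi\|_{L^2(X)}\ll\lambda^{-r(J)/8}\|\psi\|_{\ell,\lambda}$.
\end{lemma}

\begin{proof}
We may assume that $\|\psi\|_{\ell,\lambda}=1$, that $\lambda$ is large and that $r=r(J)>0$. We may also restrict $\zeta$ to one of the sets in Lemma \ref{lem:frame}. Choose $a$ in the centre of $M$ with $au(x)a^{-1}=u(\bH x)$, and put $\phi=\psi\circ a$. Then $\cM\psi(ay)$ equals
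\[
\cM_0(y):=\sup_{\zeta,\ |v|\leq1/\lambda,\ b}\Big|\int b(x)\,\phi\big(u(x)\bar u(v)y\big)\,e(\lambda\zeta\cdot x)\,dx\Big|.
\]
For $t\in[0,1]^r$ let $v(t)=\lambda^{-1/2}\sum t_i\sff_i$. As $\mu$ is invariant, it is enough to prove, for every $y\in X$, that
\begin{equation}\label{eq:local}
\int_{[0,1]^r}\cM_0\big(\bar u(v(t))y\big)^2\,dt\ll\lambda^{-r/4}.
\end{equation}
Choose $(\zeta_t,v_t,b_t)$ measurably in $t$, from a countable dense set, so as to attain at least half of the supremum. Put $V_t=v(t)+v_t$, so that $|V_t|\ll\lambda^{-1/2}$. We must bound in $L^2(dt)$ the function
\[
Q_t=\int b_t(x)\,\phi\big(u(x)\bar u(V_t)y\big)\,e(\lambda\zeta_t\cdot x)\,dx.
\]

For bounded $x$ and small $V\in\fv$ there is a unique factorisation
\[
u(x)\bar u(V)=\bar u(\sigma)\exp(Y)\,u(\tau_Vx)
\]
with $\sigma\in\fv$ and $Y\in\fm$ small, and it is analytic in $(x,V)$. Uniqueness gives $\tau_{V'}\tau_V=\tau_{V+V'}$. From
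\[
u(x)\bar u(V)u(-x)=\exp\big(V+[x,V]+\tfrac12[x,[x,V]]\big)
\]
we obtain
\begin{equation}\label{eq:shear}
\sigma,Y=O(|V|),\qquad \tau_Vx=x+\tfrac12[x,[x,V]]+O(|V|^2).
\end{equation}
The same error bounds hold for all derivatives in $x$.

Next we separate variables. Since $H_j\geq\lambda^{1/2}$, the function
\[
(\sigma_0,Y_0)\longmapsto\phi\big(\bar u(\lambda^{-1/2}\sigma_0)\exp(\lambda^{-1/2}Y_0)y'\big)
\]
has derivatives of order at most $\ell$ that are $O(1)$ on bounded sets, uniformly in $y'\in X$. Multiply it by a fixed cut-off and expand it in a Fourier series on a large cube. The coefficients $\phi_k(y')$ are $O((1+|k|)^{-\ell})$. By \eqref{eq:shear} we obtain $Q_t=\sum_kQ_{t,k}$, where
\[
Q_{t,k}=\int b_{t,k}(x)\,\phi_k\big(u(\tau_{V_t}x)y\big)\,e(\lambda\zeta_t\cdot x)\,dx,
\]
and $b_{t,k}$ is supported in $[-1,1]^n$ with $\|b_{t,k}\|_{C^{n+1}}\ll(1+|k|)^{n+1}$. The substitution $h=\tau_{V_t}x$ gives
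\[
Q_{t,k}=\int_{|h|\leq2}\phi_k(u(h)y)\,K_{t,k}(h)\,dh
\]
for a kernel $K_{t,k}$. The first factor no longer depends on $t$. By duality and Schur's test,
\begin{equation}\label{eq:schur}
\int|Q_{t,k}|^2\,dt\ll\|\phi_k\|_\infty^2\,\sup_t\int\big|\langle K_{t,k},K_{t',k}\rangle\big|\,dt'.
\end{equation}

Undoing the substitution, we find that
\[
\langle K_{t,k},K_{t',k}\rangle=\int b'(x)\,e\big(\lambda\zeta_t\cdot x-\lambda\zeta_{t'}\cdot\tau_{V_t-V_{t'}}x\big)\,dx,
\]
where $\|b'\|_{C^{n+1}}\ll(1+|k|)^{2n+2}$. By \eqref{eq:shear}, the phase is the sum of a linear function, a function with bounded derivatives, and the quadratic form
\[
-\tfrac12\lambda^{1/2}\sum_i(t_i-t_i')\,\zeta_{t'}\cdot[x,[x,\sff_i]].
\]
We absorb the bounded part into $b'$. The triples commute, so at $x=\sum z_i\se_i$ the quadratic form equals $\sum c_iz_i^2$, where
\[
c_i=\lambda^{1/2}(t_i-t_i')\,\zeta_{t'}\cdot\se_i.
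\]
For any $b''$ supported in a fixed compact subset of $\RR^r$, and any real $c_i'$,
\[
\int b''(z)\,e\Big(\sum c_iz_i^2+c_i'z_i\Big)dz\ll\|b''\|_{C^{n+1}}\prod_i(1+|c_i|)^{-1/2}.
\]
To see this, write $b''$ as $\exp(-\pi\sum z_i^2)$ times a Fourier integral, and evaluate the Gaussian integrals. We apply this bound on each coset of the span of the $\se_i$. By Lemma \ref{lem:frame},
\[
\langle K_{t,k},K_{t',k}\rangle\ll(1+|k|)^{2n+2}\prod_{i=1}^r\big(1+\lambda^{1/2}|t_i-t_i'|\big)^{-1/2}.
\]
The integral of the product over $t'$ is $O(\lambda^{-r/4})$. Inserting this in \eqref{eq:schur}, and summing over $k$ by Minkowski's inequality, we get \eqref{eq:local}.
\end{proof}

We now pass to an individual orbit and to differenced functions. Let $0\leq p\leq d-1$ and $\h=(h_1,\dots,h_p)\in(\RR^n)^p$. For $\omega\in\{0,1\}^p$ write $\omega\cdot\h=\sum\omega_ih_i$. With $\mathcal C$ denoting complex conjugation, put
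\[
f_\h(y)=\prod_{\omega\in\{0,1\}^p}\mathcal C^{\,p-\omega_1-\dots-\omega_p}f\big(u(\omega\cdot\h)y\big).
\]

\begin{proposition}\label{prop:twist}
Let $1\leq N\leq P$, let $1\leq B\leq\lambda^{1/2}$ and let $\|f\|_{C^\ell}\leq1$. For $\xi\in\RR^n$ put $J(\xi)=\{j:N|\xi^{(j)}|\geq\lambda^2\}$. Let $T(x)$ be the least number such that
\[
\Big|\int b(t)\,f_\h\big(u(x+Nt)y_0\big)\,e(N\xi\cdot t)\,dt\Big|\leq T(x)\,(1+|\xi|)^{-n-1}\lambda^{-r(J(\xi))/8}
\]
for all $\xi$, all $|\h|\leq B$, and all smooth $b$ supported in $[-1,1]^n$ with $\|b\|_{C^\ell}\leq1$. Then
\[
P^{-n}\sum_{x\in\ZZ^n,\ |x|\leq2P}T(x)\ll\cL B^{pn/2}.
\]
If $N=P$, we also have $T(0)\ll\cL B^{pn/2}$.
\end{proposition}

\begin{proof}
When $|\xi|\geq1$, we may integrate by parts in the coordinate in which $\xi$ is largest. Each step gains a factor $|\xi|^{-1}$, and differentiates either $b$, or $f_\h$ along $\fu$. This shows that the frequencies with $J(\xi)=\emptyset$ or $|\xi|>\lambda^{1/2}$ contribute $O(1)$ to $T(x)$. For the other frequencies it supplies the factor $(1+|\xi|)^{-n-1}$. The price is that $f_\h$ is replaced by $O(1)$ functions of the shape
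\[
\psi_\h(y)=\prod_\omega f_\omega\big(u(\omega\cdot\h)y\big),
\]
where each $f_\omega$ is a derivative of $f$ or of $\bar f$.

So let $J=J(\xi)\neq\emptyset$ and $|\xi|\leq\lambda^{1/2}$. This forces $N\geq\lambda^{3/2}$. Let $H_j$ be the least power of $2$ which is at least $\min(\lambda/|\xi^{(j)}|,\,N/\lambda)$, and put $\zeta=\bH\xi/\lambda$. Then
\begin{equation}\label{eq:H}
\lambda^{1/2}\leq H_j\leq2N/\lambda,\qquad|\zeta|\leq2,\qquad|\zeta^{(j)}|\geq1\quad(j\in J).
\end{equation}
Only $O((\log3P)^s)$ pairs $(\bH,J)$ occur. For each pair, and each of our families $\psi_\h$, define
\[
A(x')=\sup_{\h,\zeta,b}\Big|\int b(t)\,\psi_\h\big(u(x'+\bH t)y_0\big)\,e(\lambda\zeta\cdot t)\,dt\Big|.
\]
Here $|\h|\leq B$, the vector $\zeta$ satisfies \eqref{eq:H}, and $b$ is supported in $[-\frac12,\frac12]^n$ with $\|b\|_{C^{n+1}}\leq1$.

In the integral to be estimated, replace $t$ by $t+\bH t'/N$, and average over $t'$ against a fixed smooth probability density on $[-\frac12,\frac12]^n$. Integrating first over $t'$, we obtain
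\[
T(x)\ll1+\sum\lambda^{r(J)/8}\,N^{-n}\int_{|x'-x|\leq2N}A(x')\,dx',
\]
where the sum is over the pairs and the families. By Fubini's theorem and Cauchy--Schwarz, both assertions will follow from
\begin{equation}\label{eq:A}
P^{-n}\int_{|x'|\leq4P}A(x')^2\,dx'\ll\nu B^{pn}\lambda^{-r(J)/4}.
\end{equation}

For $Y\in\fm$ put
\[
\psi_{Y,\h}(y)=\prod_\omega f_\omega\big(\exp(Y)u(\omega\cdot\h)y\big),\qquad
\cM^*=\sup_{|Y|\leq c,\ |\h|\leq2B}\cM\psi_{Y,\h},
\]
where $c>0$ is a small constant. Apply Sobolev's inequality in the parameters $(Y,\h)$, on unit cubes, to each of the linear functionals which define $\cM$. This gives
\[
(\cM^*)^2\ll\sum_\partial\int_{|Y|\leq c+1,\ |\h|\leq2B+1}(\cM\,\partial\psi_{Y,\h})^2\,dY\,d\h,
\]
where $\partial$ runs over the partial derivatives in $(Y,\h)$ of bounded order. Each $\partial\psi_{Y,\h}$ is a sum of products of translates, by the elements $u(\omega\cdot\h)$, of functions with bounded derivatives. Hence \eqref{eq:norm} and Lemma \ref{lem:max} give
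\begin{equation}\label{eq:Mstar}
\|\cM^*\|_{L^2(X)}^2\ll B^{pn}\lambda^{-r(J)/4}.
\end{equation}

Now let $|Y|\leq c$ and $|v|\leq1/(2P)$, and put $g=\bar u(-v)\exp(-Y)u(x')$. Writing $t'=\Ad(\exp(-Y))t$ and $\h'=\Ad(\exp(-Y))\h$, we have
\[
\psi_\h\big(u(x'+\bH t)y_0\big)=\psi_{Y,\h'}\big(u(\bH t')\bar u(v)\,gy_0\big).
\]
If $c$ is small, changing the variable to $t'$ moves $\zeta$ to a point of $\Xi_J$ and keeps the support of $b$ inside $[-1,1]^n$. Also $|\bH v|\leq1/\lambda$ by \eqref{eq:H}. Thus
\[
A(x')\ll\cM^*(gy_0).
\]
Square this and integrate over $Y$, $v$ and $|x'|\leq4P$. The range of $v$ has volume $\asymp P^{-n}$, and $dv\,dY\,dx'$ is comparable to Haar measure. Moreover $g$ ranges over $a_P\Omega a_P^{-1}$ for a fixed compact set $\Omega$. By \eqref{eq:mult}, the left side of \eqref{eq:A} is $O(\nu\|\cM^*\|_{L^2(X)}^2)$, and \eqref{eq:Mstar} completes the proof.
\end{proof}

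We shall use the following discrete form. For real $t$, let $\|t\|$ be the distance from $t$ to $\ZZ$.

\begin{lemma}\label{lem:disc}
In the setting of Proposition \ref{prop:twist}, let $1\leq q\leq N$ be an integer. Suppose that $\|q\xi_i\|\geq q\lambda^2/N$ for at least $n/2$ of the coordinates $\xi_i$. Then
\[
(q/N)^n\sum_{t\in q\ZZ^n}b(t/N)\,f_\h\big(u(x+t)y_0\big)\,e(\xi\cdot t)\ll q^n\lambda^{-\varrho/16}\,T(x).
\]
\end{lemma}

\begin{proof}
By Poisson summation, the left side is the sum over $k\in\ZZ^n$ of the integrals in Proposition \ref{prop:twist} at the frequencies $\xi-k/q$. Each of these frequencies has at least $n/2$ coordinates of size at least $\lambda^2/N$. So $J=J(\xi-k/q)$ satisfies $\sum_{j\in J}n_j\geq n/2$, whence $r(J)\geq\varrho/2$. Finally $\sum_k(1+|\xi-k/q|)^{-n-1}\ll q^n$.
\end{proof}

The spectral gap enters only at the zero frequency. We use the exponential mixing of $a_P$: there is $\gamma'>0$ such that, when $\int f\,d\mu=0$,
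\[
\int_Xf(a_Py)f'(y)\,d\mu(y)\ll P^{-\gamma'}\|f\|_{C^\ell}\|f'\|_{C^\ell}.
\]
For irreducible lattices see \cite[\S2.4]{KM} and \cite{KS}. The general case follows on passing to a finite cover, since $a_P$ is unbounded in every simple factor. The next lemma is the usual consequence, as in \cite{KM}.

\begin{lemma}\label{lem:zero}
There is $\gamma_0>0$ such that, if $\int f\,d\mu=0$ and $b$ is supported in $[-1,1]^n$, then
\[
\int b(x)f(u(Px)y_0)\,dx\ll\nu P^{-\gamma_0}\|b\|_{C^\ell}\|f\|_{C^\ell}.
\]
\end{lemma}

\begin{proof}
Normalise both norms to be $1$, and put $y=a_P^{-1}y_0$. If $|v|,|Y|\leq\epsilon$, then
\[
f\big(a_P\bar u(v)\exp(Y)u(x)y\big)=f(u(Px)y_0)+O(\epsilon).
\]
Average smoothly over such $(v,Y)$. Up to $O(\epsilon)$, our integral becomes $\int_G\theta(g)f(a_Pgy)\,dg$, where $\theta$ is supported in a fixed compact set and $\|\theta\|_{C^\ell}\ll\epsilon^{-C}$ for some constant $C$. By \eqref{eq:mult}, the push-forward of $\theta$ to $X$ has norm $O(\nu\epsilon^{-C})$. Mixing gives the bound $\epsilon+\nu\epsilon^{-C}P^{-\gamma'}$, and we take $\epsilon=P^{-\gamma'/(C+1)}$.
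\end{proof}

\subsection{A counting bound}
Write $\Delta_hF(x)=F(x+h)-F(x)$ and $\Delta_\h=\Delta_{h_1}\cdots\Delta_{h_p}$. For $\h\in(\ZZ^n)^{d-1}$, the numbers
\[
\Phi_{i,k}(\h)=\Delta_\h\,\partial_iF_k
\]
are integral multilinear forms in $\h$. Call $\h$ \emph{degenerate} if some set of at least $n/2$ rows of the $n\times R$ matrix $(\Phi_{i,k}(\h))$ has rank less than $R$. The following is a variant of the count in \cite[\S3]{Bi}.

\begin{lemma}\label{lem:count}
For $B\geq1$, the proportion of degenerate $\h$ among the integer points with $|\h|\leq B$ is $O(B^{-n/4})$.
\end{lemma}

\begin{proof}
Let $c\in\mathbb C^R$ with $c_{k_0}\neq0$. By Euler's identity and non-singularity, the singular locus of $\sum c_kF_k$ meets $\{F_k=0\text{ for }k\neq k_0\}$ only at the origin. It therefore has affine dimension at most $R-1$.

Fix a set $I$ of at least $n/2$ rows, and consider the cone
\[
\Big\{\h:\sum_kc_k\Phi_{i,k}(\h)=0\text{ for all }i\in I\Big\}.
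\]
Imposing the remaining $n-|I|$ equations, together with $h_1=\dots=h_{d-1}$, cuts out that singular locus. So the cone has dimension at most $n(d-1)-|I|+R-1$. Letting $c$ vary in $\mathbb P^{R-1}$, we see that the degenerate $\h$ lie on a fixed variety of codimension at least $n/2-2R\geq n/4$. An affine variety of dimension $k$ has $O(B^k)$ integer points of size at most $B$.
\end{proof}

\section{Exponential sum estimates}

In this section $\|w\|_{C^\ell}\leq1$ and $\|f\|_{C^\ell}\leq1$. For $\alpha\in\RR^R$ put $F_\alpha=\sum\alpha_kF_k$ and
\[
S(\alpha)=P^{-n}\sum_{x\in\ZZ^n}w(x/P)\,f(u(x)y_0)\,e(F_\alpha(x)).
\]
For $\lambda\geq1$ let $\fM(\lambda)$ be the set of $\alpha\in[0,1]^R$ such that $|\alpha-a/q|\leq\lambda^5P^{-d}$ for some $1\leq q\leq\lambda$ and $a\in\ZZ^R$. Then
\begin{equation}\label{eq:meas}
\operatorname{meas}\fM(\lambda)\ll\lambda^{7R}P^{-Rd}.
\end{equation}

We write $\EE_\h$ for the average over integer points with $|\h|\leq B$. Let $\Lambda$ be a function on $\ZZ^n$ supported in $|x|\leq2P$, and let $L$ be an integer with $1\leq L\leq P/B$. Applying van der Corput's inequality $p$ times gives
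\begin{equation}\label{eq:vdc}
\Big|P^{-n}\sum_x\Lambda(x)\Big|^{2^p}\ll\EE_\h\Big|P^{-n}\sum_x\prod_{\omega\in\{0,1\}^p}\mathcal C^{\,p-\omega_1-\dots-\omega_p}\Lambda(x+L\,\omega\cdot\h)\Big|.
\end{equation}
In particular, taking $L=1$,
\begin{equation}\label{eq:diff}
|S(\alpha)|^{2^p}\ll\EE_\h\Big|P^{-n}\sum_xw_\h(x/P)\,f_\h(u(x)y_0)\,e(\Delta_\h F_\alpha(x))\Big|,
\end{equation}
where $w_\h$ is supported in $[-1,1]^n$ and $\|w_\h\|_{C^\ell}\ll1$.

Our first bound is an analogue of Weyl's inequality.

\begin{lemma}\label{lem:weyl}
If $1\leq\lambda\leq P^{1/10}$ and $\alpha\in[0,1]^R\setminus\fM(\lambda)$, then $S(\alpha)\ll\cL\lambda^{-16Rd}$.
\end{lemma}

\begin{proof}
Put $D=\lambda^{\varrho/(32n)}\leq\lambda^{1/32}$ and $B=D^{1/(Rd)}$. By \eqref{eq:rank} it suffices to prove that
\begin{equation}\label{eq:goal}
S(\alpha)\ll\cL B^{-n/2^{d+1}}.
\end{equation}
We may assume that $\lambda$, and hence $B$, is large. Then for $|\h|\leq B$, every minor of $(\Phi_{i,k}(\h))$ is at most $2^{-d}D/R$ in absolute value. Since $\lambda^{\varrho/16}=D^{2n}$, we also have
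\begin{equation}\label{eq:gain}
q^nB^{pn/2}\lambda^{-\varrho/16}\leq B^{-n}\qquad\text{for }q\leq D,\ p\leq d-1.
\end{equation}

\emph{Step 1: differencing down to a linear phase.} Take $p=d-1$ in \eqref{eq:diff}. The phase is then linear in $x$, with frequency $\xi_i=\sum_k\alpha_k\Phi_{i,k}(\h)$. Suppose that for every non-degenerate $\h$, at least $n/2$ indices satisfy $\|\xi_i\|\geq\lambda^2/P$. We apply Lemma \ref{lem:disc} with $N=P$, $q=1$ and $x=0$. Together with Proposition \ref{prop:twist}, Lemma \ref{lem:count} and \eqref{eq:gain}, this gives
\[
|S(\alpha)|^{2^{d-1}}\ll B^{-n/4}+\cL B^{-n},
\]
and \eqref{eq:goal} follows.

Otherwise, for some $\h$ there are $R$ linearly independent rows with $\|\xi_i\|<\lambda^2/P$. By Cramer's rule,
\[
\alpha=a/q+\beta,\qquad1\leq q\leq D,\qquad|\beta|\leq D\lambda^2/P.
\]
As $\alpha\notin\fM(\lambda)$, we have $|\beta|>\lambda^5P^{-d}$.

\emph{Step 2: fewer differences, and shorter boxes.} Let $p'\geq1$ be the least integer with $|\beta|P^{p'+1}\geq\lambda^5$. Then $p'\leq d-1$, and $\kappa=|\beta|P^{p'}$ satisfies $\lambda^5/P\leq\kappa\leq\lambda^5$. Put
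\[
p=d-1-p',\qquad N=D^{-1}(P/\kappa)^{1/2}.
\]
Since $P\geq\lambda^{10}$, we have $q\leq N\leq P$.

In \eqref{eq:diff}, replace $x$ by $x+t$, and average over $t\in q\ZZ^n$ with weight $b_0(t/N)$. Here $b_0\geq0$ is a fixed smooth function supported in $[-1,1]^n$, with $b_0(0)>0$. The new variable $x$ satisfies $|x|\leq2P$. The factor $e(\Delta_\h F_{a/q}(x+t))$ does not depend on $t$. As a polynomial in $t/N$, the part of $\Delta_\h F_\beta(x+t)$ of degree at least two has coefficients
\[
\ll|\beta|B^pP^{p'-1}N^2=B^pD^{-2}\leq1,
\]
so it may be absorbed into the smooth weight. The sum over $t$ is now of the kind in Lemma \ref{lem:disc}, with frequency
\[
\xi(\h,x)=\nabla\Delta_\h F_\beta(x).
\]
Call $(\h,x)$ \emph{bad} if more than $n/2$ indices satisfy $\|q\xi_i(\h,x)\|<q\lambda^2/N$. Let $\eta$ be the proportion of bad pairs. We bound their contribution trivially. For the other pairs we use Lemma \ref{lem:disc}, Proposition \ref{prop:twist} and \eqref{eq:gain}. This gives
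\begin{equation}\label{eq:eta}
|S(\alpha)|^{2^p}\ll\eta+\cL B^{-n}.
\end{equation}

\emph{Step 3: counting the bad pairs.} Put
\[
\theta=D\lambda^2/N=D^2\lambda^2(\kappa/P)^{1/2}\leq D^2\lambda^{-1/2}.
\]
The bounds on $\kappa$ give
\[
1\leq\theta/|\beta|=D^2\lambda^2P^{p'}(\kappa P)^{-1/2}\leq D^2\lambda^{-1/2}P^{p'}\leq(P/2B)^{p'}.
\]
Hence there is an integer $1\leq L\leq P/B$ with
\begin{equation}\label{eq:L}
\theta\leq|\beta|L^{p'}\leq2^{p'}\theta.
\end{equation}

Fix a set $I$ of more than $n/2$ indices. For each $\h$, let $\Lambda_\h$ be the indicator function of the set of $|x|\leq2P$ such that $\|q\xi_i(\h,x)\|<q\theta/D$ for all $i\in I$. Apply \eqref{eq:vdc} to $\Lambda_\h$, with step $L$ and with $p'$ new shifts $\h'$.

Suppose that the resulting product is non-zero for some $x$. The polynomial $\xi_i(\h,\cdot)$ has degree at most $p'$. Taking its alternating sum over the $2^{p'}$ points $x+L\,\omega\cdot\h'$, we get
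\[
\Big\|qL^{p'}\sum_k\beta_k\Phi_{i,k}(\h,\h')\Big\|<2^{p'}q\theta/D\qquad(i\in I).
\]
By \eqref{eq:L}, the number inside the norm has absolute value at most $D^2\theta\leq D^4\lambda^{-1/2}<1/2$. Therefore
\[
\Big|L^{p'}\sum_k\beta_k\Phi_{i,k}(\h,\h')\Big|<2^{p'}\theta/D\qquad(i\in I).
\]
If $(\h,\h')$ were non-degenerate, Cramer's rule would give $L^{p'}|\beta|\leq2^{p'-d}\theta<\theta$, contrary to \eqref{eq:L}. So only degenerate $(\h,\h')$ contribute.

Now average over $\h$, use H\"older's inequality and Lemma \ref{lem:count}, and sum over $I$. We obtain $\eta^{2^{p'}}\ll B^{-n/4}$. Since $p+p'=d-1$, the bound \eqref{eq:goal} follows from \eqref{eq:eta}.
\end{proof}

Our second bound gives a small saving near rationals of small denominator.

\begin{lemma}\label{lem:major}
There are $\gamma_1,C>0$ such that, if $\int f\,d\mu=0$ and $\alpha\in\fM(\lambda)$ with $\lambda\leq P$, then $S(\alpha)\ll\cL\lambda^CP^{-\gamma_1}$.
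\end{lemma}

\begin{proof}
Write $\alpha=a/q+\beta$ as in the definition of $\fM(\lambda)$. Put $b(x)=w(x)e(P^dF_\beta(x))$, so that $\|b\|_{C^\ell}\ll\lambda^{5\ell}$. Poisson summation in each residue class modulo $q$ gives
\[
|S(\alpha)|\leq\sum_{k\in\ZZ^n}\Big|\int b(x)\,f(u(Px)y_0)\,e(-Pk\cdot x/q)\,dx\Big|.
\]
The term $k=0$ is $O(\nu\lambda^{5\ell}P^{-\gamma_0})$ by Lemma \ref{lem:zero}. For $k\neq0$ we use Proposition \ref{prop:twist} with $N=P$, $p=0$, $B=1$, and with $(P/q)^{1/2}$ in place of $\lambda$. The set $J(-k/q)$ is non-empty, so these terms contribute $O(\cL\lambda^{5\ell}q^n(P/q)^{-1/16})$.
\end{proof}

\section{Proof of Theorem \ref{thm:eff}}

We may assume that $\int f\,d\mu=0$, and that $w$ and $f$ have norm at most $1$. By orthogonality,
\[
\sum_{\F(x)=m}w(x/P)f(u(x)y_0)=P^n\int_{[0,1]^R}S(\alpha)\,e(-\alpha\cdot m)\,d\alpha.
\]
Let $\lambda_1=P^\delta$, where $0<\delta<1/10$ is chosen so that $\delta(C+7R)\leq\gamma_1/2$. By Lemma \ref{lem:major} and \eqref{eq:meas},
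\[
\int_{\fM(\lambda_1)}|S(\alpha)|\,d\alpha\ll\cL P^{-Rd-\gamma_1/2}.
\]
For $\lambda=2^i\lambda_1\leq P^{1/10}$, Lemma \ref{lem:weyl} and \eqref{eq:meas} give
\[
\int_{\fM(2\lambda)\setminus\fM(\lambda)}|S(\alpha)|\,d\alpha\ll\cL\lambda^{7R-16Rd}P^{-Rd}\ll\cL\lambda^{-1}P^{-Rd}.
\]
These terms sum to $O(\cL P^{-Rd-\delta})$. Every remaining $\alpha$ lies outside $\fM(P^{1/10})$, so $S(\alpha)\ll\cL P^{-8Rd/5}$ by Lemma \ref{lem:weyl}. Since $\cL=\nu(\log3P)^s$, the theorem follows with $\gamma=\delta/2$. \qed

\begin{remark}\label{rk}
The following example shows that large dimension alone is not enough. It rests on the well-known obstruction coming from subspheres; see \cite{Sh09}.

Let $G=\mathrm{SO}(n+1,1)^\circ$ act on the upper half-space, with $u(x)$ a translation and $a_P$ a dilation. Here $\varrho=1$. Let $G'$ be the connected stabiliser of the unit hemisphere $\Pi$. Take a co-compact $\Gamma$ for which $G'\Gamma/\Gamma$ is closed, as is the case for the standard arithmetic lattices. Project $X$ to the hyperbolic orbifold by $g\Gamma\mapsto\Gamma g^{-1}(0,1)$, and let $Z$ be the image of $\Pi$, a compact hypersurface.

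If $y_0=a_Pg'\Gamma$ with $g'\in G'$, then $u(x)y_0$ projects to $\Gamma g'^{-1}(-x/P,1/P)$. This lies within $1/P$ of $Z$ whenever $\sum x_i^2=P^2$. The sets $a_PG'\Gamma/\Gamma$ equidistribute as $P\to\infty$ \cite{EM}. Hence, for each $m_0$, there is an open dense set of $y_0$ for which some discrete sphere with $m\geq m_0$ projects into the $2m^{-1/2}$-neighbourhood of $Z$. By Baire's theorem, the conclusion of Corollary \ref{cor}(1) fails for a residual set of $y_0$, however large $n$ is.
\end{remark}

\section{Proof of Theorem \ref{thm:main thm1}\label{thm:main thm1}}

Let $\delta_0=\gamma/(2\dim G)$. The hypothesis $\iota(a_P^{-1}y_0)\geq P^{-\delta_0}$ holds for every $y_0$ and all large $P$ when $X$ is compact, so we treat both cases together. By uniform approximation we may assume that $f\in C_c^\infty(X)$. Put $f_0=f-\int f\,d\mu$.

Given $\epsilon>0$, choose a smooth $w$ with $0\leq w\leq1$, supported in $(-1,1)^n$ and equal to $1$ on $[-1+\epsilon,1-\epsilon]^n$. By Theorem \ref{thm:eff},
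\[
\sum_{\substack{|x|<P\\ \F(x)=0}}f_0(u(x)y_0)=O_{f,\epsilon}\big(P^{n-Rd-\gamma/2}\big)+O_f\big(N_\F(P)-N_\F((1-\epsilon)P)\big).
\]
By \eqref{eq:birch}, the right side is $O_f(\epsilon N_\F(P))$ for large $P$. As $\epsilon$ is arbitrary, Theorem \ref{thm:main} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), apply Theorem \ref{thm:eff} to the form $x_1^2+\dots+x_n^2$, with $P=2\sqrt m$ and with $w=1$ on $[-\frac12,\frac12]^n$. The number of representations of $m$ as a sum of $n\geq5$ squares is $\gg P^{n-2}$, which dominates the error term.

For (2), split the sum according to the value $m=\F(x)$, and apply Theorem \ref{thm:eff} with the initial point $\Theta(m)y_0$. There are $O(P^{Rd})$ values of $m$, so the total error is $O(P^{n-\gamma})$. The smooth weight is removed as above.
\end{proof}

\end{document}
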